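\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ddc}{\mathrm{i}\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Birational finiteness for K\"ahler manifolds whose Ricci curvature is positive only on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

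\begin{document}
\maketitle

\begin{abstract}
Let $\rho$ be the lowest eigenvalue of the Ricci curvature. We prove that the compact K\"ahler manifolds of a fixed dimension on which $\rho$ has mean value at least $1$, and whose volume is at least a given positive number, form a birationally bounded family. Those of almost maximal volume are rational. The negative part of $\rho$ need not be small in any norm. This gives a birational version of the finiteness theorem of Koll\'ar, Miyaoka and Mori under integral, Kato type and spectral Ricci bounds. Examples show that the conclusion cannot be made biregular and that the volume bound cannot be omitted.
\end{abstract}

\section{Introduction}

A compact K\"ahler manifold with positive Ricci curvature is a Fano manifold, and by a theorem of Koll\'ar, Miyaoka and Mori \cite{KMM} such manifolds fall into finitely many families in each dimension. The proof uses that the Ricci form has positive integral over every curve, and so it depends on the sign of the curvature on sets of measure zero.

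In Riemannian geometry, on the other hand, many consequences of a positive lower Ricci bound survive if the lowest eigenvalue $\rho$ of the Ricci tensor is allowed to be very negative on small sets. One may ask that $(1-\rho)_+$ be small in $L^p$ \cite{Aub} or in the Kato sense \cite{CR}, or that
\begin{equation}\label{spec}
\int\big(\gamma|\nabla f|^2+\rho f^2\big)\ \geq\ \int f^2\qquad\text{for all smooth real }f
\end{equation}
with a fixed $\gamma\ge0$. Up to scaling, each of these conditions implies
\begin{equation}\label{mean}
\bar\rho:=\text{mean value of }\rho\ \geq\ 1 .
\end{equation}
For general metrics this last condition is too weak. In real dimension $N\geq3$, inequality \eqref{spec} yields Bishop's volume bound if $\gamma\leq\frac{N-1}{N-2}$ \cite{AX1}, but for larger $\gamma$ spectral positivity is preserved by connected sums \cite{AX2}. K\"ahler metrics behave better. For them \eqref{mean} implies rational connectedness by \cite{LZZ}; see \cite{Bei} for spectral conditions. But rationally connected manifolds do not form finitely many families, even birationally. This leaves the problem of whether some finiteness theorem holds under \eqref{spec} or \eqref{mean}.

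We solve this problem in Theorem \ref{main}, whose K\"ahler case says the following.

\medskip
\emph{For all $n\geq2$ and $v>0$ there is a number $d$ such that every compact K\"ahler manifold of complex dimension $n$ with $\bar\rho\geq1$ and volume at least $v$ is birational to a hypersurface of degree at most $d$ in $\PP^{n+1}$. If the volume is close enough to that of the Fubini--Study metric with $\rho=1$, then the manifold is rational.}
\medskip

Nothing else is assumed about the curvature, the diameter or the K\"ahler class. The manifolds in question can have arbitrarily large second Betti number, and without the volume bound the statement is false already for $n=3$ (Proposition \ref{ex}).

The curvature enters the proof only once. The Bochner--Weitzenb\"ock formula dominates the Laplacian on holomorphic tensors by a scalar Schr\"odinger operator whose potential is a multiple of $\rho$. After taking logarithms, only the mean of this potential matters. The outcome is a linear functional on divisors which descends to the base of every fibration. Together with the volume bound it controls an adjoint divisor $K_X+\Delta$. The main work is to show that this control implies birational boundedness (Proposition \ref{pairs}). We do so by induction along Mori fibre spaces, using Birkar's theorems on Fano varieties and Fano fibrations.

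Section \ref{gen} introduces the functional, bounds Seshadri constants in terms of it, and constructs the examples. Section \ref{fin} contains the main theorem, its consequences and its proof. The results that we quote from birational geometry are stated in an appendix.

\section{Setting and general facts on the mean lowest Ricci curvature}\label{gen}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n\geq2$, with Ricci form $\Ric(\omega)\in2\pi c_1(X)$. Let $\rho(x)$ be the largest number such that $\Ric(\omega)\geq\rho(x)\omega$ at $x$, and put
\[
\bar\rho(\omega):=\frac{\int_X\rho\,\omega^n}{\int_X\omega^n},\qquad \Vol(\omega):=\frac1{(2\pi)^n}\int_X\omega^n .
\]
The product $\bar\rho(\omega)^n\Vol(\omega)$ is scale invariant. It equals $(n+1)^n$ for the Fubini--Study metric.

We use the standard language of \cite{KM,Laz}. Varieties are complex unless stated otherwise, and snc means simple normal crossings. A pair is $\delta$-lc if all its log discrepancies are at least $\delta$. This holds for an snc boundary with coefficients in $[0,1-\delta]$ on a smooth variety. Prime divisors on different birational models are identified if they define the same valuation.

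\begin{Definition}
A \emph{Bochner functional} on a smooth projective variety $X$ is a linear form $\alpha$ on $N^1(X)_\R$ such that $\alpha(\LL)\leq-m$ whenever $m\geq0$ and the line bundle $\LL$ admits a nonzero map to $\Omega_X^{\otimes m}$.
\end{Definition}

The cases $m=0$ and $m=\dim X$ show that
\begin{equation}\label{basic}
\alpha\geq0\ \text{ on pseudoeffective classes},\qquad \alpha(K_X)\leq-\dim X .
\end{equation}

\begin{Lemma}\label{funct}
Let $\mu:W\to X$ be a birational morphism and $g:W\to V$ a surjective morphism of smooth projective varieties. If $\alpha$ is a Bochner functional on $X$, then $\alpha\circ\mu_*\circ g^*$ is one on $V$.
\end{Lemma}

\begin{proof}
A nonzero map $\LL\to\Omega_V^{\otimes m}$ induces a nonzero map $g^*\LL\to\Omega_W^{\otimes m}$. As $\mu$ is an isomorphism over the complement of a set of codimension at least two, Hartogs' theorem gives a nonzero map $(\mu_*g^*\LL)^{**}\to\Omega_X^{\otimes m}$.
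\end{proof}

The link with curvature is the following form of the vanishing argument of Bochner and Kobayashi--Wu \cite{KW}.

\begin{Proposition}\label{boch}
Let $\bar\rho(\omega)\geq1$. Then $X$ is projective, $L:=[\omega]/2\pi$ is an ample class in $N^1(X)_\R$ with $L^n=\Vol(\omega)$, and
\[
\alpha(D):=n\,\frac{D\cdot L^{n-1}}{L^n}
\]
is a Bochner functional with $\alpha(L)=n$.
\end{Proposition}

\begin{proof}
Let $u\neq0$ be a holomorphic section of $\Omega_X^{\otimes m}\otimes\LL^{-1}$. Give $\LL$ a Hermitian metric, with curvature form $\theta\in2\pi c_1(\LL)$. Since $\omega$ is K\"ahler, the mean curvature of $T_X$ is the Ricci endomorphism. Hence
\[
\tr_\omega\ddc|u|^2\geq|\nabla u|^2+(m\rho+\tr_\omega\theta)|u|^2 .
\]
With $\big|\partial|u|^2\big|\leq|u||\nabla u|$ we obtain, for $\tau>0$,
\[
\tr_\omega\ddc\log(|u|^2+\tau)\geq\frac{|u|^2}{|u|^2+\tau}\,(m\rho+\tr_\omega\theta).
\]
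Integrating and letting $\tau\to0$ gives $m\bar\rho(\omega)+n\,c_1(\LL)\cdot L^{n-1}/L^n\leq0$. For trivial $\LL$ and $m=2$ this shows $H^{2,0}(X)=0$. So $H^2(X,\R)$ is spanned by classes of line bundles, and Kodaira's embedding theorem shows that $X$ is projective and $L$ is ample. The same inequality now says that $\alpha$ is a Bochner functional.
\end{proof}

For an ample $\Q$-divisor $L$, the Seshadri constant $\inf_{C\ni x}L\cdot C/\mult_xC$ has the same value at all very general points $x$ \cite[Example 5.1.11]{Laz}. We denote this value by $\sigma(L)$.

The next result combines two known arguments, which we reproduce. The first is the jet filtration estimate of Lyu--Zhang \cite[Lemma 2.3]{LyZ}; see also the Wronskian argument of Datar--Seshadri \cite{DS}, and \cite{BY}. By itself it gives $L^n\le(n+1)^n$. The second is the differentiation lemma of Ein--K\"uchle--Lazarsfeld and Nakamaye \cite{EKL,Nak}.

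\begin{Proposition}\label{jets}
Let $\alpha$ be a Bochner functional on a smooth projective variety $X$ of dimension $n\geq2$, and let $L$ be an ample $\Q$-divisor with $\alpha(L)\leq n$. Then
\begin{equation}\label{jet}
L^n\leq(n+1)^n-\frac{(n+1-\sigma(L))_+^{n+1}}{n+1}\leq(n+1)^n\sigma(L).
\end{equation}
\end{Proposition}

\begin{proof}
Let $k$ be large and divisible, and put $h_k:=h^0(X,kL)$. Set $\mathcal F^0:=H^0(X,kL)\otimes\OO_X$. For $j\geq1$ let $\mathcal F^j\subset\mathcal F^0$ be the kernel of the evaluation map to the bundle of $(j-1)$-jets of $kL$. This filtration is finite, and $\mathcal G_j:=\mathcal F^j/\mathcal F^{j+1}$ embeds into $S^j\Omega_X\otimes\OO(kL)$. If $\mathcal G_j$ has rank $r_j$, then $\det\mathcal G_j\otimes\OO(-kr_jL)$ maps nontrivially to $\Omega_X^{\otimes jr_j}$. Thus $\alpha(\det\mathcal G_j)\leq r_j(kn-j)$. The classes $\det\mathcal G_j$ add up to zero and $\sum r_j=h_k$, so
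\begin{equation}\label{plu}
k\,h_k\leq\sum_{j\leq k(n+1)}\big(k(n+1)-j\big)\,r_j .
\end{equation}
At a very general point $x$, the number $r_j$ is the dimension of the space of degree $j$ Taylor terms of those sections which vanish to order at least $j$ at $x$.

Let $C$ be an irreducible curve through such a point, let $\varphi:\tilde C\to X$ be its normalization, and put $\sigma':=L\cdot C/\mult_xC$. The normalizations of all curves in $X$ occur in countably many smooth families over smooth bases. By generic smoothness, the evaluation map of each family is smooth at every point over $x$. Therefore the subbundle $\mathcal N:=\ker(\varphi^*\Omega_X\to\Omega_{\tilde C})$ injects into the conormal bundle of $\tilde C$ in its family, which is trivial.

Suppose a section of $kL$ has order $j$ at $x$ and order $i$ along $C$. Its $i$-jet along $C$ is a nonzero section of $S^i\mathcal N\otimes\varphi^*\OO(kL)$ with at least $(j-i)\mult_xC$ zeros over $x$. Projecting to a suitable trivial summand, we get a nonzero section of $\varphi^*\OO(kL)$ with at least as many zeros. Hence $i\geq j-k\sigma'$. On the blow-up of $x$, fix a point where the strict transform of $C$ meets the exceptional $\PP^{n-1}$. By semicontinuity of multiplicities, the leading form of the section has multiplicity at least $j-k\sigma'$ at this point. Counting such forms gives
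\[
r_j\leq\frac{j^{n-1}-(j-k\sigma')_+^{n-1}}{(n-1)!}+O(k^{n-2})\qquad\text{for }j\leq k(n+1).
\]
Insert this into \eqref{plu}, divide by $k^{n+1}/n!$ and let $k\to\infty$. This yields
\begin{align*}
L^n&\leq n\int_0^{n+1}(n+1-t)\big(t^{n-1}-(t-\sigma')_+^{n-1}\big)\,dt\\
&=\frac{(n+1)^{n+1}-(n+1-\sigma')_+^{n+1}}{n+1}.
\end{align*}
The infimum over $C$ gives the first inequality in \eqref{jet}. The second follows from the mean value theorem.
\end{proof}

We end the section with two families of examples. The estimate of the error terms in part b) follows an idea of Guenancia \cite{Gue}.

\begin{Proposition}\label{ex}
\emph{a)} The blow-up of $\PP^n$ in any finite set carries K\"ahler metrics with $\bar\rho=1$ and $\Vol$ arbitrarily close to $(n+1)^n$.

\emph{b)} Every log resolution of a klt Fano variety carries a K\"ahler metric with $\bar\rho=1$. In particular, the K\"ahler threefolds with $\bar\rho=1$ are not birationally bounded.
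\end{Proposition}

\begin{proof}
a) Let $\omega$ be the Fubini--Study metric with $\rho=1$. Around each of the points choose centred coordinates $w$ with $\omega=\ddc|w|^2$ at $0$. Let $\chi$ be a cut-off function which is supported in the unit ball and equals $1$ near $0$. For a small $c>0$, the form $\omega_*:=\ddc(|w|^2+c\chi(w)\log|w|^2)$ on $\C^n\setminus\{0\}$ extends to a K\"ahler form on the blow-up of $0$. Near each point put
\[
\omega_t:=\omega+ct^2\,\ddc\big(\chi(w/t)\log|w/t|^2\big).
\]
In the coordinates $w/t$, the forms $t^{-2}\omega_t$ converge smoothly to $\omega_*$ over the closed unit ball as $t\to0$. So $\omega_t$ is K\"ahler for small $t$. It differs from $\omega$ only on a set of volume $O(t^{2n})$, where its curvature is $O(t^{-2})$. As $n\geq2$, we get $\bar\rho(\omega_t)\to1$ and $\Vol(\omega_t)\to(n+1)^n$. Now rescale.

b) Let $f:X\to Y$ be the resolution, and write $K_X=f^*K_Y+\sum a_iE_i$ with $a_i>-1$. Let $\theta\geq0$ be a smooth form in $2\pi c_1(-f^*K_Y)$ which is positive on a closed ball $B$ disjoint from the $E_i$. Fix a K\"ahler form $\omega_0$. Choose Hermitian metrics on the $\OO(E_i)$, with curvature forms $\theta_i$, such that the canonical sections satisfy $|u_i|\leq1$. There is a volume form $dV$ with Ricci form $\theta-\sum a_i\theta_i$. For $t,\tau\in(0,1]$, Yau's theorem \cite{Yau} gives a K\"ahler form $\omega\in[\theta+t\omega_0]$ with
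\[
\omega^n=c_{t,\tau}\prod_i(|u_i|^2+\tau)^{a_i}\,dV .
\]
Since $a_i>-1$, the constants $c_{t,\tau}$ stay between two positive numbers, and the densities are bounded in $L^p$ for some $p>1$. With $\chi_i:=\tau/(|u_i|^2+\tau)$ we have
\[
\Ric(\omega)=\theta-\sum a_i\theta_{i,\tau},\qquad \theta_{i,\tau}:=\theta_i+\ddc\log(|u_i|^2+\tau)\geq\chi_i\theta_i\geq-C\chi_i\omega_0 .
\]
If $\lambda\geq0$ is the lowest eigenvalue of $\theta$ with respect to $\omega$, it follows that
\[
\int_X\rho\,\omega^n\geq\int_B\lambda\,\omega^n-n\sum_i|a_i|\int_X(\theta_{i,\tau}+2C\chi_i\omega_0)\wedge\omega^{n-1}.
\]

On $B$ we have $\lambda\geq1/\tr_\theta\omega$, and $\omega^n/\theta^n$ has a uniform positive lower bound. Moreover $\int_B\tr_\theta\omega\;\theta^n\leq n\int_X\omega\wedge\theta^{n-1}$ is bounded. By the Cauchy--Schwarz inequality, $\int_B\lambda\,\omega^n\geq c>0$ with $c$ independent of $t$ and $\tau$.

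Next, $\int\theta_{i,\tau}\wedge\omega^{n-1}=2\pi E_i\cdot[\theta+t\omega_0]^{n-1}=O(t)$, because $E_i$ is exceptional. Fix $t$ so that these terms contribute at most $c/2$. The normalized potentials of $\omega$ are then bounded uniformly in $\tau$ \cite{Kol}. By the Chern--Levine--Nirenberg inequality, so is $\int(-\log|u_i|^2)\,\omega_0\wedge\omega^{n-1}$. Hence $\omega_0\wedge\omega^{n-1}$ has mass $O(1/|\log\tau|)$ on $\{|u_i|^2\leq\sqrt\tau\}$. Off this set $\chi_i\leq\sqrt\tau$. So $\int\chi_i\,\omega_0\wedge\omega^{n-1}\to0$ as $\tau\to0$, and $\bar\rho(\omega)>0$ for small $\tau$. Now rescale.

The last assertion follows because klt Fano threefolds are birationally unbounded \cite[Theorem 1.2]{Lin}.
\end{proof}

\section{The birational finiteness theorem}\label{fin}

We can now state the main result, in a metric and in an algebraic form.

\begin{Theorem}\label{main}
For all $n\geq2$ and $v>0$ there is a number $d(n,v)$ with the following property. Let $X$ have dimension $n$, and assume one of the following:
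\begin{itemize}
\item[\rm(K)] $(X,\omega)$ is a compact K\"ahler manifold with $\bar\rho(\omega)\geq1$ and $\Vol(\omega)\geq v$;
\item[\rm(P)] $X$ is a smooth projective variety with a Bochner functional $\alpha$ and a nef class $L\in N^1(X)_\R$ such that $\alpha(L)\leq n$ and $L^n\geq v$.
\end{itemize}
Then $X$ is birational to a hypersurface of degree at most $d(n,v)$ in $\PP^{n+1}$. If $v>(n+1)^n-\frac1{n+1}$, then $X$ is rational.
\end{Theorem}

\begin{Remark}
Under the pointwise bound $\rho\geq1$, finiteness is the theorem of \cite{KMM}. In that case Zhang \cite{Zha} proved $\Vol(\omega)\leq(n+1)^n$ and, with an appendix by Liu, that almost equality forces $X\cong\PP^n$. The sharp gap was found by Li--Miao--Zhang \cite{LMZ}. By Proposition \ref{ex} a), neither biregular finiteness nor a biholomorphic gap theorem holds under (K). By Proposition \ref{ex} b), $d(3,v)\to\infty$ as $v\to0$.

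On the algebraic side, the closest results known to us are the following. Jiang \cite{Jia2} bounded the K-semistable Fano varieties whose volume is bounded below. Birkar \cite{Bir2}, building on Birkar--Di Cerbo--Svaldi \cite{BDS}, bounded the rationally connected varieties underlying $\delta$-lc Calabi--Yau pairs, up to isomorphism in codimension one. From the last two papers we take the idea of an induction along a tower of Mori fibre spaces. There the log canonical divisor is trivial. Here it is only known to have bounded value under one linear functional, and $-K_X$ need not be pseudoeffective. So we have to pass a numerical bound down the tower, and rebuild a bounded model from information in codimension one on the way up.

Two points remain open. We give no explicit value of $d(n,v)$, and we do not claim that the constant $\frac1{n+1}$ is optimal.
\end{Remark}

Let us first draw some consequences.

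\begin{Corollary}
\emph{a)} In \emph{(K)}, the condition $\bar\rho(\omega)\geq1$ may be replaced by \eqref{spec}, with any $\gamma\geq0$. It may also be replaced by the Kato type condition
\[
\sup_{x\in X}\int_0^T P_t(\kappa-\rho)_+(x)\,dt\leq(\kappa-1)T
\]
with any $\kappa\geq1$ and $T>0$, where $P_t$ is the heat semigroup. The degree bound does not depend on $\gamma$, $\kappa$ or $T$.

\emph{b)} For fixed $n$ and $v$, only finitely many groups occur as the torsion subgroup of $H^3(X,\mathbb Z)$ for $X$ as in \emph{(K)}.
\end{Corollary}

\begin{proof}
a) Take $f=1$ in \eqref{spec}. In the second case, averaging over $x$ shows that $(\kappa-\rho)_+$ has mean at most $\kappa-1$, so $\bar\rho\geq1$.

b) This group is a birational invariant of smooth projective varieties \cite{AM}. By Noetherian induction, the irreducible hypersurfaces of bounded degree have resolutions which lie in finitely many smooth projective families.
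\end{proof}

The next statement requires no assumption on the singularities beyond those stated.

\begin{Corollary}
Let $Y$ be a normal projective variety of dimension $n\geq2$ such that $-K_Y$ is $\Q$-Cartier and ample, with $(-K_Y)^n\geq v$. If the tangent sheaf is slope semistable with respect to $-K_Y$, then $Y$ is birational to a hypersurface of degree at most $d(n,v)$.
\end{Corollary}

\begin{proof}
Let $L$ be the pull-back of $-K_Y$ to a resolution $X$. Exceptional divisors have degree zero with respect to the movable class $L^{n-1}$. So $\Omega_X$ is semistable for this class, with slope $-L^n/n$. Its tensor powers are semistable by \cite[Theorem 4.2]{GKP}. Hence $D\mapsto nD\cdot L^{n-1}/L^n$ is a Bochner functional, and (P) holds.
\end{proof}

We turn to the proof of Theorem \ref{main}, for which we need three lemmas and a proposition. The first lemma converts Seshadri constants into information on adjoint divisors.

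\begin{Lemma}\label{thr}
Let $X$ be a smooth projective $n$-fold with $K_X$ not pseudoeffective. Let $L$ be an ample $\Q$-divisor, and let $a$ be the least number for which $K_X+aL$ is pseudoeffective. Then $a\in\Q$ and $a\,\sigma(L)\leq n+1$. If $a\,\sigma(L)>n$, then $X$ is rational.
\end{Lemma}

\begin{proof}
Apply Theorem \ref{mmp} to a klt boundary which is $\Q$-linearly equivalent to a large multiple of $L$. We get $a\in\Q$ and $h:Y\to Z$, where $\Delta_Y$ is $\Q$-linearly equivalent to the push-forward of $aL$.

Let $y\in Y$ be very general, and let $F$ be the fibre through $y$. It is a klt Fano variety of some dimension $e\geq1$, it is smooth at $y$, and $-K_F\equiv\Delta_Y|_F$. By the negativity lemma, on a common resolution the pull-back of $\Delta_Y$ is equivalent to the pull-back of $aL$ plus an effective exceptional divisor. So every curve $C\subset F$ through $y$ satisfies $-K_F\cdot C\geq a\,\sigma(L)\mult_yC$. By Theorem \ref{lz}, either $a\,\sigma(L)\leq e$, or $F\cong\PP^e$ and $a\,\sigma(L)\leq e+1$. If $a\,\sigma(L)>n$, this forces $e=n$ and $Y\cong\PP^n$.
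\end{proof}

A \emph{polarized model} of a $z$-dimensional projective variety $V$ is a normal projective variety $V_0$ birational to $V$, together with an ample base point free Cartier divisor $A$ whose sections define a birational morphism. For a divisor $G$ on $V_0$, or on a model over $V_0$, we put $\deg G:=G\cdot A^{z-1}$. This is unchanged by push-forward to $V_0$. If $\Delta$ is a $\Q$-divisor on $V$ and $V'$ is another normal projective model, then $\Delta^{V'}$ denotes the strict transform of $\Delta$ plus the sum of all prime divisors of $V'$ which are not divisors on $V$.

\begin{Lemma}\label{elem}
Let $(V_0,A)$ be a polarized model of dimension $z\geq1$, and let $G\geq0$ be a $\Q$-divisor on $V_0$.

\emph{a)} $|\deg K_{V_0}|$ is bounded in terms of $z$ and $A^z$.

\emph{b)} If $k\geq\deg G$ is an integer, then $kA-G$ is $\Q$-linearly equivalent to an effective divisor.

\emph{c)} $\mult_yG\leq\deg G$ at every smooth point $y$.
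\end{Lemma}

\begin{proof}
a) The intersection of $z-1$ general members of $|A|$ is a smooth curve in the smooth locus. It is birational to a curve of degree $A^z$, so its genus is bounded. Now use adjunction.

b) Choose a finite map $\psi:V_0\to\PP^z$ with $\psi^*\OO(1)=\OO(A)$. Then $G\leq\psi^*\psi_*G\sim_\Q(\deg G)A$.

c) The members of $|A|$ through $y$ have finite base locus, so $z-1$ general ones meet $G$ properly.
\end{proof}

The next lemma extends sections from a generic fibre. It is a birational reformulation of Theorem \ref{ps}. Sections of divisors are regarded as rational functions.

\begin{Lemma}\label{ext}
Let $(V_0,A)$ be a polarized model of dimension $z\geq0$, and let $g:U\to V_0$ be a dominant morphism from a smooth quasi-projective variety. Assume that the generic fibre is isomorphic in codimension one to a normal projective variety $F$ over $\C(V_0)$, and mark the induced divisors on $F$ by a subscript. Let $\Gamma\geq0$ be a $\Q$-divisor and $G$ an integral divisor on $U$ with $G\sim_\Q l(K_U+\Gamma)$, where $l\geq1$ is an integer. If $(F,\Gamma_F)$ is klt and $G_F$ is Cartier, then $H^0(U,G+l(z+1)g^*A)$ spans $H^0(F,G_F)$ over $\C(V_0)$.
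\end{Lemma}

\begin{proof}
Write $G-l(K_U+\Gamma)=\frac1j\operatorname{div}f$. Take a smooth projective model $g:W\to V_0$ on which all prime divisors of $U$ appear and whose generic fibre maps to $F$. Choose an integral divisor $G_W$ which agrees with $G$ along the divisors of $U$, and with the pull-back of $G_F$ on the generic fibre. Define $\Gamma_W$ by $G_W-l(K_W+\Gamma_W)=\frac1j\operatorname{div}f$. After blowing up and pulling back $G_W$, we may assume that $\Gamma_W$ has snc support. Put
\[
G':=G_W-l\lfloor\Gamma_W\rfloor\sim_\Q l(K_W+\{\Gamma_W\}).
\]
By Theorem \ref{ps}, $g_*\OO(G')\otimes\OO(l(z+1)A)$ is globally generated.

On the generic fibre, $K_W+\Gamma_W$ is the pull-back of the klt divisor $K_F+\Gamma_F$. So $-\lfloor\Gamma_W\rfloor$ is effective and exceptional there, and the generic stalk of $g_*\OO(G')$ is $H^0(F,G_F)$. Along the divisors of $U$ we have $\Gamma_W=\Gamma\geq0$, hence $G'\leq G$. The claim follows.
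\end{proof}

The following proposition is the heart of the proof.

\begin{Proposition}\label{pairs}
Let $n\geq1$, $\delta\in(0,\frac12]\cap\Q$ and $r>0$. There is a constant $C=C(n,\delta,r)$ with the following property. Let $X$ be a smooth projective $n$-fold with a Bochner functional $\alpha$. Let $\Delta$ be a big $\Q$-divisor with snc support and coefficients in $[0,1-\delta]$, such that $K_X+\Delta$ is pseudoeffective and
\[
\alpha(K_X+\Delta)\leq r .
\]
Then $X$ has a polarized model $(X_0,A_0)$ with $A_0^n\leq C$ and $\deg\Delta^{X_0}\leq C$.
\end{Proposition}

\begin{proof}
We use induction on $n$. A quantity is called bounded if it has an upper bound depending only on $n,\delta,r$. There are seven steps.

\medskip
1. \emph{A Mori fibre space.} Let $s$ be the least number for which $K_X+s\Delta$ is pseudoeffective. By \eqref{basic} we have $0<s\leq1$ and $0\leq\alpha(K_X+s\Delta)\leq sr-(1-s)n$. Thus
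\begin{equation}\label{s}
s\geq\frac n{n+r},\qquad \alpha(K_X+s\Delta)\leq r .
\end{equation}
Theorem \ref{mmp} gives $X\dashrightarrow Y$ and $h:Y\to Z$ such that $(Y,\Delta_Y)$ is $\delta$-lc and $K_Y+\Delta_Y\sim_\Q h^*D$ with $D\geq0$. Put $z:=\dim Z<n$.

Call a pair $(W,V)$ of smooth projective varieties \emph{admissible} if there are birational morphisms $\mu:W\to X$, $p:W\to Y$, $\pi:V\to Z$, the induced map $g:W\to V$ is a morphism, and
\[
\Delta_W:=s\,\mu_*^{-1}\Delta+(1-\delta)\operatorname{Exc}(\mu)
\]
has snc support. Here $\operatorname{Exc}(\mu)$ is the reduced exceptional divisor. Put
\[
N_W:=K_W+\Delta_W-p^*(K_Y+\Delta_Y).
\]
The coefficient $N_Q$ of a prime divisor $Q$ in $N_W$ does not depend on $W$. It equals $a_Q-1+\mult_Q\Delta_W$, where $a_Q$ is the log discrepancy of $Q$ for $(Y,\Delta_Y)$. By Theorem \ref{mmp},
\begin{equation}\label{NQ}
\max\{0,a_Q-1\}\leq N_Q\leq a_Q,\qquad N_Q=0\ \text{ if $Q$ is a divisor on }Y.
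\end{equation}

For a prime divisor $P$ over $Z$, let $b_P$ and $m_Q$ be as in Theorem \ref{cbf}, and put
\[
t_P:=\inf_Q\frac{N_Q}{m_Q},\qquad e_P:=b_P+t_P,
\]
where $Q$ runs through the prime divisors over $X$ which dominate $P$. This correction of the discriminant is as in \cite{FM}.

If $(W,V)$ is admissible and $P\subset V$, then the infimum is attained on $W$. Indeed, $(W,\Delta_W)$ is $\delta$-lc, so on a higher admissible model $W'$ the divisor $N_{W'}$ is at least the pull-back of $N_W$. An inequality $N_W\geq t\,g^*P$ over the generic point of $P$ therefore persists on $W'$.

From \eqref{NQ} and $1-b_P=\min a_Q/m_Q$ we obtain
\begin{equation}\label{e}
t_P\geq0,\qquad 0\leq e_P\leq1,\qquad t_P=0\ \text{ if $P$ is a divisor on }Z .
\end{equation}
With $M_V$ as in Theorem \ref{cbf}, define
\[
D_V:=\pi^*D+\sum_{P\subset V}t_PP=K_V+M_V+\sum_{P\subset V}e_PP,\qquad R_W:=N_W-g^*\sum_{P\subset V}t_PP .
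\]
Then $D_V\geq0$ and
\begin{equation}\label{R}
K_W+\Delta_W\sim_\Q g^*D_V+R_W .
\end{equation}
The horizontal part of $R_W$ is effective and $p$-exceptional. For each prime divisor $P\subset V$, the coefficients of $R_W$ along the divisors dominating $P$ are nonnegative, and at least one of them is zero.

If $z=0$, we skip Steps 2 and 3. We then let $V_0$ be a point, $A=D_0=0$, $k=1$, and take any admissible pair $(W',V')$.

\medskip
2. \emph{The base satisfies the hypotheses.} By Theorem \ref{cbf} there is a rational $\delta'\in(0,\frac12]$, depending only on $n$ and $\delta$, such that $b_P\leq1-\delta'$ for all $P$. Choose an admissible pair $(W,V)$ with $V$ so high that the following hold:
\begin{itemize}
\item $M_V$ is nef, and it pulls back to $M_{V'}$ on every higher model $V'$;
\item $\sum e_PP$ has snc support;
\item every prime divisor of $X$ dominates either $V$ or a prime divisor of $V$.
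\end{itemize}
The third property is achieved by flattening $X\dashrightarrow Z$, and it is preserved by further blow-ups of $V$. It implies $\mu_*R_W\geq0$. By Lemma \ref{funct}, $\beta:=\alpha\circ\mu_*\circ g^*$ is a Bochner functional on $V$. From \eqref{s} and \eqref{R} we get $\beta(D_V)\leq r$.

Let $H_V$ be an ample $\Q$-divisor with $\beta(H_V)\leq1$. Let $\Theta\sim_\Q M_V+H_V$ be $1/q$ times a general member of a very ample system $|q(M_V+H_V)|$, where $q\geq2$. Put
\[
c_P:=\min\{e_P,1-\delta'\},\qquad \Delta_V:=\sum_{P\subset V}c_PP+\Theta .
\]
Then $\Delta_V$ is big, has snc support, and has coefficients in $[0,1-\delta']$. Since $b_P\leq c_P\leq e_P$, the divisor
\[
K_V+\Delta_V\sim_\Q\pi^*D+\sum(c_P-b_P)P+H_V
\]
is pseudoeffective, and $\beta(K_V+\Delta_V)\leq\beta(D_V)+1\leq r+1$. By induction, $V$ has a polarized model $(V_0,A)$ for which $A^z$ and $\deg\Delta_V^{V_0}$ are bounded.

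\medskip
3. \emph{The adjoint divisor has bounded degree on $V_0$.} Take an admissible pair $(W',V')$ with morphisms $\nu:V'\to V$ and $V'\to V_0$. Write $\Sigma:=\Delta_V^{V'}$, so that $\deg\Sigma$ is bounded. By \eqref{e} and $\delta'\leq\frac12$ we have $\sum_{P\subset V'}e_PP\leq2\Sigma$. The pair $(V,\Delta_V+\Theta)$ is lc, so
\[
\nu^*(K_V+\Delta_V)+\nu^*\Theta\leq K_{V'}+2\Sigma .
\]
The first summand has nonnegative degree. Hence $\deg M_{V'}\leq\deg\nu^*\Theta\leq\deg(K_{V'}+2\Sigma)$, and therefore
\[
\deg D_{V'}\leq2\deg K_{V'}+4\deg\Sigma .
\]
Let $D_0\geq0$ be the push-forward of $D_{V'}$ to $V_0$. By Lemma \ref{elem} a) and b), $\deg D_0$ is bounded, and there is a bounded integer $k\geq1$ such that $kA-D_0$ is $\Q$-linearly equivalent to an effective divisor.

\medskip
4. \emph{An open model over $V_0$.} Let $V^\circ\subset V_0$ be the open set over which $V'\to V_0$ is an isomorphism. Its complement has codimension at least two. From the preimage of $V^\circ$ in $W'$ remove the support of $R_{W'}$ and all horizontal $p$-exceptional divisors. Call the result $U$, and put $\Delta_U:=\Delta_{W'}|_U$. We omit pull-back signs for divisors from $V_0$. By Step 1:
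\begin{itemize}
\item[(U1)] $K_U+\Delta_U\sim_\Q D_0$;
\item[(U2)] every prime divisor of $V_0$ is dominated by a prime divisor of $U$;
\item[(U3)] the generic fibre of $(U,\Delta_U)$ over $V_0$ is isomorphic in codimension one to the generic fibre $(F,\Delta_F)$ of $(Y,\Delta_Y)$ over $Z$.
\end{itemize}
For $\Q$-divisors on $U$, write $G\preceq G'$ if $G'-G$ is $\Q$-linearly equivalent to an effective vertical divisor. Thus $K_U+\Delta_U\preceq kA$.

The variety $F$ is Fano, $(F,\Delta_F)$ is $\delta$-lc, and $\Delta_F\sim_\Q-K_F$. Apply Theorem \ref{bab} over the algebraic closure of $\C(V_0)$. We find that $(-K_F)^{n-z}$ is bounded and that $-mK_F$ is very ample for a bounded $m$. We also find a rational $\eta\in(0,1)$, with $1/\eta$ bounded, such that
\begin{equation}\label{eta}
(F,\Delta_F+\eta\,\Xi)\ \text{ is klt whenever }\ 0\leq\Xi\sim_\Q-K_F .
\end{equation}

\medskip
5. \emph{A birational linear system.} By \eqref{eta}, Lemma \ref{ext} applies to $\Gamma=(1+\eta)\Delta_U$ and $G=l(K_U+\Gamma)$. Here we choose $l$ so large and divisible that $l\eta>m+1$ and that $G_F\sim-l\eta K_F$ is very ample. So finitely many sections of $G+l(z+1)A$ define a linear system without base points on $F$. Let $S$ be a general member. By Bertini's theorem on a log resolution, $(F,cS_F)$ is klt for $0\leq c<1$. Since
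\[
K_U+\Gamma=(1+\eta)(K_U+\Delta_U)-\eta K_U\preceq2kA-\eta K_U,
\]
we have $S/(l\eta)\preceq-K_U+k_1A$ for the bounded integer $k_1:=\lceil(2k+z+1)/\eta\rceil$. Hence there is an effective divisor
\[
\Gamma'\sim_\Q(m+1)(-K_U+k_1A)
\]
with $\Gamma'_F=\frac{m+1}{l\eta}S_F$. In particular $(F,\Gamma'_F)$ is klt.

Apply Lemma \ref{ext} again, now with $l=1$, to $\Gamma'$ and the integral divisor
\[
-mK_U+(m+1)k_1A\sim_\Q K_U+\Gamma' .
\]
After adding $(z+1)A$, its sections span $H^0(F,-mK_F)$, so their ratios generate $\C(X)$ over $\C(V_0)$. The ratios of sections of $A$ generate $\C(V_0)$. Consequently, finitely many sections over $U$ of
\[
H:=-mK_U+\big((m+1)k_1+z+2\big)A
\]
define a birational map. We fix a bounded integer $k_2\geq0$ such that
\begin{equation}\label{Lam}
K_U+\Delta_U+(n+2)H\preceq(n+2)m\Lambda,\qquad \Lambda:=-K_U+k_2A .
\end{equation}

\medskip
6. \emph{The divisor $\Lambda$ has bounded volume.} We claim that $\limsup l^{-n}h^0(U,l\Lambda)$ is bounded, where $l$ runs through the multiples of $m$. For $z=0$ this follows from (U3), so let $z\geq1$.

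Fix a general point $y\in V^\circ$. Then $U\to V_0$ is smooth over a neighbourhood of $y$, and the fibre $U_y$ is isomorphic in codimension one to a general fibre $Y_y$ of $h$. Let $0\leq\Xi\sim_\Q\Lambda$, and let $b$ be the multiplicity of $\Xi$ along $U_y$. We bound $b$ by perturbing the boundary with $\Xi$, an idea used for Fano fibrations in \cite{Jia1}.

Let $\tilde V_0\to V_0$ be the blow-up of $y$, with exceptional divisor $E$ (for $z=1$ this means $E=y$). Then $\tilde U:=U\times_{V_0}\tilde V_0$ is the blow-up of $U_y$, and $K_{\tilde U}=K_U+(z-1)E$. The divisor
\[
\Gamma'':=(1-\eta)\Delta_U+\eta(\Xi-bE)
\]
on $\tilde U$ is effective, and $(F,\Gamma''_F)$ is klt by \eqref{eta}. By (U1), $K_{\tilde U}+\Gamma''+(z+1)A$ is $\Q$-linearly equivalent to the pull-back of
\[
G_0:=(1-\eta)D_0+(\eta k_2+z+1)A-(\eta b-z+1)E .
\]
This pull-back is trivial on $F$. So Lemma \ref{ext}, applied to $\tilde U\to V_0$, gives a nonzero section of a multiple $lG_0$ over $\tilde U$.

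As a rational function, this section has no poles on $F$, so it lies in $\C(V_0)$. Property (U2) also holds for $\tilde U\to\tilde V_0$, so the function is a section of $lG_0$ over $\tilde V_0$. Thus some effective divisor which is $\Q$-linearly equivalent to $(1-\eta)D_0+(\eta k_2+z+1)A$ has multiplicity at least $\eta b-z+1$ at $y$. By Lemma \ref{elem} c), $b\leq b_0$ for a bounded integer $b_0$.

Now filter $H^0(U,l\Lambda)$ by the order of vanishing along $U_y$. This order is at most $lb_0$ for nonzero sections, and the conormal bundle of $U_y$ is trivial of rank $z$. Hence
\[
h^0(U,l\Lambda)\leq\binom{lb_0+z}{z}\,h^0(Y_y,-lK_{Y_y}).
\]
As $(-K_{Y_y})^{n-z}=(-K_F)^{n-z}$ is bounded, the claim follows.

\medskip
7. \emph{Conclusion.} Let $X_0$ be the normalization of the image of the birational map from Step 5, and let $A_0$ be the pull-back of a hyperplane. Take an admissible pair $(W_1,V')$ such that $W_1$ dominates $W'$ and maps to $X_0$ by a morphism $\phi$. We may choose $A_1\sim\phi^*A_0$ such that $A_1\leq H$ along the divisors of $U$. Put
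\[
J:=K_{W_1}+\Delta_{W_1}+(n+1)A_1 .
\]
Along the divisors of $U$ we have $J+A_1\leq K_U+\Delta_U+(n+2)H$. So $\vol(J+A_1)$ is bounded, by \eqref{Lam} and Step 6. Since $K_{W_1}+\Delta_{W_1}$ is pseudoeffective, $A_0^n\leq\vol(J+A_1)$ is bounded too.

By Theorem \ref{ps}, $\phi_*\OO(lJ)$ is globally generated for divisible $l$. Hence $|lJ|$ has no base points over the open set where $\phi$ is an isomorphism. Let $M$ be its free part on a resolution of the base locus. The fixed part is exceptional over $X_0$, so
\[
J\cdot A_1^{n-1}=\tfrac1lM\cdot A_1^{n-1}\leq\big(\tfrac1lM+A_1\big)^n\leq\vol(J+A_1).
\]
With Lemma \ref{elem} a) for $(X_0,A_0)$, it follows that $\Delta_{W_1}\cdot A_1^{n-1}$ is bounded. Finally $\Delta^{X_0}\leq\max\{1/s,2\}\,\phi_*\Delta_{W_1}$, and $1/s$ is bounded by \eqref{s}.
\end{proof}

The main theorem now follows quickly.

\begin{proof}[Proof of Theorem \ref{main}]
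By Proposition \ref{boch}, (K) implies (P), so assume (P). Fix $v'\in(0,v)$. Perturbing and rescaling $L$ slightly, we obtain an ample $\Q$-divisor, again called $L$, with $\alpha(L)\leq n$ and $L^n\geq v'$. By \eqref{basic}, $K_X$ is not pseudoeffective. Let $a$ be as in Lemma \ref{thr}. That lemma and Proposition \ref{jets} give
\[
a\leq\frac{n+1}{\sigma(L)}\leq\frac{(n+1)^{n+1}}{v'} .
\]

Take $v'=v/2$, and choose $\Delta\sim_\Q aL$ effective, with smooth support and coefficients at most $\frac12$. Then $K_X+\Delta$ is pseudoeffective and $\alpha(K_X+\Delta)\leq2n(n+1)^{n+1}/v$. By Proposition \ref{pairs}, $X$ is birational to a projective variety whose degree is bounded in terms of $n$ and $v$. A general projection to $\PP^{n+1}$ proves the first assertion.

If $v>(n+1)^n-\frac1{n+1}$, take $v'$ satisfying the same inequality. Then \eqref{jet} gives $\sigma(L)>n$. Moreover $a\geq1$, because $0\leq\alpha(K_X+aL)\leq-n+an$. By Lemma \ref{thr}, $X$ is rational.
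\end{proof}

\appendix
\section{Results from birational geometry}

\begin{Theorem}[\cite{BCHM}]\label{mmp}
Let $(X,\Delta)$ be a klt pair with $X$ smooth projective and $\Delta$ a big $\Q$-divisor. Assume that $K_X+\Delta$ is pseudoeffective and that $K_X$ is not. Let $s$ be the least number for which $K_X+s\Delta$ is pseudoeffective. Then $s\in\Q$. Moreover, there are a birational map $X\dashrightarrow Y$ to a $\Q$-factorial projective variety, whose inverse contracts no divisor, and a contraction $h:Y\to Z$ with $\dim Z<\dim X$, such that the push-forward $\Delta_Y$ of $s\Delta$ has the following properties:
\begin{itemize}
\item $-K_Y$ is $h$-ample, and $K_Y+\Delta_Y\sim_\Q h^*D$ for a $\Q$-Cartier divisor $D\geq0$;
\item every log discrepancy of $(Y,\Delta_Y)$ is at least the corresponding one of $(X,s\Delta)$.
\end{itemize}
\end{Theorem}

\begin{proof}
By \cite[Theorem 1.2 and Corollary 3.9.2]{BCHM}, $(X,s\Delta)$ has a good minimal model $X'$, with semiample fibration $X'\to Z'$. As $K_X+s\Delta$ is not big, $\dim Z'<\dim X$. The divisor $-K_{X'}$ is big over $Z'$. So a $K_{X'}$-minimal model program over $Z'$ ends with a Mori fibre space $Y\to Z$ \cite[Corollary 1.3.3]{BCHM}. All its steps are crepant for the pair. Intersecting $K_Y+\Delta_Y$ with a curve in a fibre shows $s\in\Q$.
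\end{proof}

\begin{Theorem}[{\cite[Theorem 0.2]{Amb}, \cite[Theorem 1.1]{Bir2}}]\label{cbf}
Let $(Y,\Delta_Y)$ be a projective $\delta$-lc pair with $\delta>0$ and rational boundary. Let $h:Y\to Z$ be a contraction such that $K_Y+\Delta_Y\sim_\Q h^*D$ and $-K_Y$ is big over $Z$. For a prime divisor $P$ over $Z$ put
\[
b_P:=1-\min_Q\frac{a_Q}{m_Q}.
\]
Here $Q$ runs through the prime divisors over $Y$ which dominate $P$, $a_Q$ is the log discrepancy of $Q$, and $m_Q$ is its multiplicity in the pull-back of $P$. For a resolution $\pi:V\to Z$ put $M_V:=\pi^*D-K_V-\sum_{P\subset V}b_PP$.

\emph{a)} If $V$ is high enough, then $M_V$ is nef and pulls back to $M_{V'}$ on every higher model $V'$.

\emph{b)} $b_P\leq1-\delta'$ for all $P$, where $\delta'>0$ depends only on $\delta$ and $\dim Y-\dim Z$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorems 1.1 and 1.8]{Bir1}}]\label{bab}
For $e\geq1$ and $\delta>0$ there are $m,C,\eta>0$ with the following property. Let $(F,\Delta_F)$ be a projective $\delta$-lc pair of dimension $e$ over an algebraically closed field of characteristic zero, with $-K_F$ ample and $\Delta_F\sim_\Q-K_F$. Then $-mK_F$ is a very ample Cartier divisor, $(-K_F)^e\leq C$, and $(F,\Delta_F+\eta\,\Xi)$ is klt for all $0\leq\Xi\sim_\Q-K_F$.
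\end{Theorem}

The last assertion is \cite[Theorem 1.8]{Bir1} for the very ample divisor $-mK_F$.

\begin{Theorem}[{\cite[Variant 1.6]{PS}}]\label{ps}
Let $g:W\to V$ be a morphism of projective varieties, $(W,\Gamma)$ an lc pair, and $G\sim_\Q l(K_W+\Gamma)$ a Cartier divisor, where $l\geq1$ is an integer. If $A$ is ample and base point free on $V$, then $g_*\OO(G)\otimes\OO(l(\dim V+1)A)$ is globally generated.
\end{Theorem}

This is the cited statement for the line bundle $\OO(G+lg^*A)$, with both ample divisors there taken to be $A$.

\begin{Theorem}[{\cite[Theorem 2]{LiZ}}]\label{lz}
Let $F$ be a klt Fano variety of dimension $e$. If the Seshadri constant of $-K_F$ at some smooth point is larger than $e$, then $F\cong\PP^e$.
\end{Theorem}

\end{document}
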